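\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathrm{CC}_{\bullet}}
\newcommand{\Lmo}{\mathrm{L}_{\mathrm{mo}}}
\newcommand{\Br}{\mathrm{Bar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cells}{cells}

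\title{A cellular proof of the composition law for Calabi-Yau cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short chain-level proof of the theorem of Brav and Dyckerhoff that left Calabi-Yau
structures on cospans of smooth differential graded categories can be composed. On cellular models,
Hochschild chains and cochains have one term for each cell. The cap product with the glued class is
then equal to a composite of three maps: an isomorphism, a fiber product of the given duality maps,
and a surjection with acyclic kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ be a compact oriented smooth manifold, cut along a closed hypersurface $B$ into pieces $X$
and $Y$ with $\partial X = A \amalg B$ and $\partial Y = B \amalg C$. Choose a triangulation in
which all of these are subcomplexes. The fundamental chain of $Z$ is the sum of those of $X$ and
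$Y$, so that, ignoring the shift by the dimension, the cap product with it factors as
\begin{equation}\label{eq:classical}
	C^\bullet(Z) \lra C^\bullet(X) \times_{C^\bullet(B)} C^\bullet(Y)
	\lra C_\bullet(X,\partial X) \times_{C_\bullet(B)[1]} C_\bullet(Y,\partial Y)
	\lra C_\bullet(Z,\partial Z).
\end{equation}
The outer maps are quasi-isomorphisms because every simplex lies in $X$ or in $Y$, and those lying
in both are the simplices of $B$. Hence Poincar\'e-Lefschetz duality for the pieces implies duality
for $Z$. We will show that this argument, read with Hochschild complexes, proves the main theorem of
Brav and Dyckerhoff \cite{BD}. Their noncommutative notion of orientation is the following.

\begin{defi}[{\cite[\S 4.2]{BD}}]\label{defi:cy}
	Let $f\colon \cS \to \cT$ be a functor of smooth dg categories over a field $k$. Put $F =
	f^{\op} \otimes f$, let $c\colon LF_!\cS \to \cT$ be the natural morphism of bimodules, and
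	write $(-)^!$ for the derived bimodule dual. A relative Hochschild cycle of degree $-n$
	determines, by contraction, a morphism $\xi$ and a null-homotopy of $c \circ \xi \circ c^!$,
	hence a morphism of exact sequences
	\begin{equation}\label{eq:nondeg}
		\vcenter{\xymatrix@C=8ex{
		\cT^! \ar[r]^-{c^!} \ar[d]^{\xi'} & (LF_!\cS)^! \ar[r] \ar[d]^{\xi} & \cone(c^!) \ar[d]^{\xi''}\\
		\cone(c)[-n] \ar[r] & LF_!\cS[1-n] \ar[r]^-{c} & \cT[1-n].}}
	\end{equation}
	The cycle is {\em nondegenerate} if the three vertical morphisms are quasi-isomorphisms. An
	$n$-dimensional {\em left Calabi-Yau structure} on $f$ is a cycle of degree $-n$ in the
	relative negative cyclic complex whose underlying Hochschild cycle is nondegenerate.
\end{defi}

\begin{thm}[{\cite[Theorem 6.2]{BD}}]\label{thm:intro}
	Let $\cA \amalg \cB \to \cX$ and $\cB \amalg \cC \to \cY$ be functors of smooth dg categories,
	equipped with $n$-dimensional left Calabi-Yau structures which are compatible on $\cB$. Then the
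	Morita pushout $\cZ = \cX \amalg_{\cB} \cY$ is smooth, and the glued cycle is an
	$n$-dimensional left Calabi-Yau structure on $\cA \amalg \cC \to \cZ$.
\end{thm}

The precise statement is Theorem \ref{thm:main}. Two observations allow us to carry over
\eqref{eq:classical}. First, all the categories may be taken to be free on graded quivers. The
diagonal bimodule then has a resolution with one generator for each vertex and each arrow, and these
generators play the role of the simplices. Second, nondegeneracy means that certain cap products are
quasi-isomorphisms for {\em all} coefficient bimodules. We may therefore fix a single
$\cZ$-bimodule and work with complexes of vector spaces.

The proof in \cite{BD} has two steps. The first shows that a pushout of dg categories induces a
pushout of diagonal bimodules \cite[Theorem 6.1]{BD}, by transfinite induction and a filtration of
bar complexes. The second pastes biCartesian squares of bimodules, and of their duals, into two
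equivalent $3 \times 3$ diagrams. Christ \cite[Theorem 3.15]{Christ} proves the theorem over any
$\mathbb E_\infty$-ring, using pushouts of dualizable stable $\infty$-categories and the
functoriality of traces. Bozec, Calaque and Scherotzke \cite{BCS} extend it to iterated cospans,
treating nondegeneracy by means of twisted arrow $\infty$-categories. In an $\infty$-categorical
setting, the first step can be deduced from the universal property of the pushout. One must still
build coherent diagrams of bimodules and identify the resulting equivalence with the one defined by
the glued class. In the proof below, the first step is a count of cells, and the second, including
this identification, is a strict equality of chain maps. We prove the theorem of \cite{BD} in full,
using none of the lemmas of that paper, but we do not treat the generalizations in \cite{Christ,BCS}.

The ingredients are known, and our contribution is to combine them into this proof. The small
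resolution is due to Cuntz and Quillen \cite{CQ}; for dg categories it appears in work of Keller
\cite[\S 3.6]{KellerCY} and Yeung \cite[\S 2]{Yeung}. The closest precedent for our method is
Yeung's use of it to check the nondegeneracy of Calabi-Yau completions on the chain level. Duality
between Hochschild cohomology and homology with coefficients goes back to Van den Bergh \cite{VdB}.
Its expression as a cap product is in \cite{dTVdB}, and relative versions occur in \cite{BR,KL}. The
pattern \eqref{eq:classical} is that of the classical sum theorem for Poincar\'e pairs
\cite[\S 2]{Wall}.

Section \ref{sec:cellular} introduces cellular dg categories and the resolution of their diagonal.
Section \ref{sec:duality} expresses nondegeneracy in terms of cap products. Section
\ref{sec:cospans} contains the proof of the theorem.

\section{Cellular differential graded categories}
\label{sec:cellular}

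We fix conventions and describe the models on which the proof takes place.

\subsection{Complexes and bimodules}

Complexes are cohomologically graded and dg categories are small and $k$-linear. We put $V[m] = V
\otimes k[m]$, so that shifting does not change the sign of the differential. Accordingly, the cone
of $u\colon U \to W$ is $W \oplus U[1]$ with
\[
	d(w;t) = \big(dw + (-1)^{|t|}u(t);\, dt\big).
\]
If $E$ is a functor from dg categories to complexes and $\cS \to \cT$ is a dg functor, then
$E(\cT,\cS)$ denotes the cone of $E(\cS) \to E(\cT)$.

Let $\cT^e = \cT^{\op} \otimes \cT$. For objects $x,y$ of $\cT$, the representable bimodule
$h_{x,y} = \cT(y,-) \otimes \cT(-,x)$ is free on one generator, and
\begin{equation}\label{eq:yoneda}
	\Hom_{\cT^e}(h_{x,y},N) = N(x,y), \qquad h_{x,y} \otimes_{\cT^e} N = N(y,x) = N \otimes_{\cT^e} h_{x,y}.
\end{equation}
We use the following standard facts about dg modules \cite{KellerICM}. The representable bimodules
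generate the derived category under shifts, cones and direct sums. A bimodule $N$ built by
successively attaching free generators is cofibrant. For cofibrant $N$, the functors
$\Hom_{\cT^e}(N,-)$ and $-\otimes_{\cT^e} N$ preserve quasi-isomorphisms, the dual is $N^!(y,x) =
\Hom_{\cT^e}(N,h_{x,y})$, and $N$ is perfect if and only if $\Hom_{\cT^e}(N,-)$ commutes with direct
sums up to quasi-isomorphism. The category $\cT$ is {\em smooth} if its diagonal bimodule is perfect.

\subsection{Cell attachments}

To {\em attach a cell} to a dg category is either to adjoin a disjoint object with endomorphism ring
$k$, or to freely adjoin a homogeneous arrow $a\colon x \to y$ whose differential is a prescribed
closed morphism. A {\em cellular extension} is a transfinite composite of cell attachments, and
$\cT$ is {\em cellular} if it is given as a cellular extension of $\emptyset$. In this case its
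cells form a graded quiver, and the paths in this quiver form a basis of the morphism spaces of
$\cT$.

By a theorem of Tabuada \cite[Th\'eor\`eme 5.3]{Tabuada}, dg categories carry a cofibrantly
generated model structure whose weak equivalences are the Morita equivalences, and in which the
pushouts of the generating cofibrations are the cell attachments. Let $\Lmo$ be the associated
$\infty$-category. We need two general consequences, the small object argument
\cite[Theorem 2.1.14]{Hovey} and the description of homotopy pushouts \cite[\S 7.5]{Cisinski}:
\begin{itemize}
	\item[(M1)] Every dg functor factors as a cellular extension followed by a Morita equivalence.
	\item[(M2)] The strict pushout of two cellular extensions of a cellular dg category is a pushout
		in $\Lmo$.
\end{itemize}
Smoothness, the Hochschild and negative cyclic complexes, and diagram \eqref{eq:nondeg} are Morita
invariant, as the statement of Theorem \ref{thm:intro} presupposes. We may therefore choose models
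freely.

\subsection{The short resolution}

Let $\cT$ be a dg category with set of objects $O$. Let $\Omega_\cT$ be the kernel of the surjective
composition map $\cT \otimes_O \cT \to \cT$, and put
\[
	P_\cT = \cone(\Omega_\cT \lra \cT \otimes_O \cT).
\]
This bimodule is natural in $\cT$, and composition defines a quasi-isomorphism $P_\cT \to \cT$. It is
a truncation of the bar resolution $\Br_\cT$: the identity of $\cT \otimes_O \cT$ and the bar
differential $\cT \otimes_O \cT \otimes_O \cT \to \Omega_\cT$ define a natural quasi-isomorphism
$\Br_\cT \to P_\cT$ over $\cT$.

\begin{lem}[cf.\ \cite{CQ,KellerCY,Yeung}]\label{lem:cells}
	Let $\cT$ be cellular. Then $P_\cT$ is cofibrant, and it is free as a graded bimodule with one
	generator for each cell: $1_x \otimes 1_x \in \cT \otimes_O \cT$ for an object $x$, and $Da = a
	\otimes 1 - 1 \otimes a \in \Omega_\cT[1]$ for a generating arrow $a$.
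\end{lem}
\begin{proof}
	The bimodule $\cT \otimes_O \cT$ is free on the elements $1_x \otimes 1_x$. As a vector space, it
	has a basis consisting of the paths cut into two pieces. A path $p$ of length $\ell$ has $\ell+1$
	cuts, and composition maps each of them to $p$. Hence $\Omega_\cT$ has a basis consisting of the
	differences of consecutive cuts,
	\[
		ua \otimes v - u \otimes av = u \cdot Da \cdot v,
	\]
	where $u,v$ are paths and $a$ is a generating arrow. This says that $\Omega_\cT$ is free on the
	$Da$.

	The map $D(u) = u \otimes 1 - 1 \otimes u$ is a derivation which commutes with $d$. So the
	differential of the generator $Da$ of $P_\cT$ involves only the generators of the endpoints of
	$a$ and of the arrows occurring in $da$. These cells are attached before $a$, and thus $P_\cT$
	is built by successively attaching free generators.
\end{proof}

\begin{exa}
	The algebra $k[z]$ has two cells, an object and a loop. Its short resolution is the Koszul complex
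	$k[z] \otimes k[z] \to k[z] \otimes k[z]$, $1 \otimes 1 \mapsto z \otimes 1 - 1 \otimes z$.
\end{exa}

\section{Calabi-Yau structures and duality}
\label{sec:duality}

In this section, $f\colon \cS \to \cT$ is a functor of cellular dg categories. We write out
Definition \ref{defi:cy} in terms of the short resolution.

\subsection{Cap products}

Put $H(\cT) = P_\cT \otimes_{\cT^e} P_\cT$. It is related to the cyclic bar complex $\CC(\cT)$ and
to the negative cyclic complex $\CC(\cT)^{S^1}$ by the natural maps
\begin{equation}\label{eq:zigzag}
	\CC(\cT)^{S^1} \lra \CC(\cT) = \cT \otimes_{\cT^e} \Br_\cT
	\overset{\simeq}{\longleftarrow} \Br_\cT \otimes_{\cT^e} \Br_\cT
	\overset{\simeq}{\lra} H(\cT).
\end{equation}
The Hochschild class underlying a relative negative cyclic cycle is thus represented by a cycle in
$H(\cT,\cS)$.

For a $\cT$-bimodule $M$, which we omit from the notation, the Hochschild cochains and chains with
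coefficients in $M$ are
\[
	C^\bullet(\cT) = \Hom_{\cT^e}(P_\cT,M), \qquad C_\bullet(\cT) = M \otimes_{\cT^e} P_\cT.
\]
Restricting $M$ to $\cS$, we obtain in the same way $C^\bullet(\cS)$ and $C_\bullet(\cS)$, together
with maps $f^*\colon C^\bullet(\cT) \to C^\bullet(\cS)$ and $f_*\colon C_\bullet(\cS) \to
C_\bullet(\cT)$. The {\em cap product} of $\varphi \in C^\bullet(\cT)$ and $w \in H(\cT)$ is the
contraction
\[
	\varphi \cap w = (\varphi \otimes \id)(w) \in C_\bullet(\cT).
\]
By functoriality of the tensor product, it is natural in $M$ and satisfies
\begin{equation}\label{eq:cap}
	d(\varphi \cap w) = d\varphi \cap w + (-1)^{|\varphi|} \varphi \cap dw, \qquad
	f_*(f^*\varphi \cap t) = \varphi \cap f_* t \quad \text{for } t \in H(\cS).
\end{equation}
For a cycle $s = (w;t) \in H(\cT,\cS)$ of degree $-n$, put $\varphi \cap s = (\varphi \cap w;\,
f^*\varphi \cap t)$. By \eqref{eq:cap}, we obtain chain maps
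\begin{equation}\label{eq:duality}
	\cap\, s\colon C^\bullet(\cT) \lra C_\bullet(\cT,\cS)[-n], \qquad
	\cap\, t\colon C^\bullet(\cS) \lra C_\bullet(\cS)[1-n],
\end{equation}
whose homotopy classes depend only on the cohomology class of $s$.

\subsection{Nondegeneracy}

The morphism $\xi$ in \eqref{eq:nondeg} is induced along $F$ from the morphism $\cS^! \to \cS[1-n]$
which contracts with the boundary $t$ of the cycle, and the null-homotopy contracts with $w$. The
map $\Br \to P$ is natural and commutes with contraction, so we may compute with $P$ in place of the
bar resolution.\footnote{It does not matter which tensor factor is contracted. The other convention
amounts to appending to \eqref{eq:zigzag} the natural automorphism of $H$ which exchanges the
factors.}

\begin{prop}\label{prop:duality}
	Let $\cS$ and $\cT$ be smooth. A cycle $s = (w;t) \in H(\cT,\cS)$ of degree $-n$ is nondegenerate
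	if and only if both maps \eqref{eq:duality} are quasi-isomorphisms for every $\cT$-bimodule $M$.
\end{prop}
\begin{proof}
	First take $M = h_{x,y}$ and evaluate \eqref{eq:nondeg} at $(y,x)$. By \eqref{eq:yoneda} and the
	adjunction between $F_!$ and restriction, the morphisms $c^!$ and $c$ become
	\[
		f^*\colon C^\bullet(\cT) \lra C^\bullet(\cS) \qquad \text{and} \qquad
		f_*\colon C_\bullet(\cS) \lra C_\bullet(\cT).
	\]
	Since contraction is natural in the coefficients, $\xi$ becomes $\cap\, t$. The composite $c \circ
	\xi \circ c^!$ becomes $\varphi \mapsto \varphi \cap f_*t = \pm\, \varphi \cap dw$, and its
	null-homotopy is given by $\varphi \cap w$. The induced map $\xi'$ to the shifted cone is
	therefore $\varphi \mapsto (\varphi \cap w;\, f^*\varphi \cap t) = \varphi \cap s$. If $\xi$ and
	$\xi'$ are quasi-isomorphisms then so is $\xi''$. Thus $s$ is nondegenerate precisely when the
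	maps \eqref{eq:duality} are quasi-isomorphisms for all representable $M$.

	The maps \eqref{eq:duality} are natural transformations between exact functors of $M$. These
	functors preserve quasi-isomorphisms by Lemma \ref{lem:cells}. They also preserve direct sums up
	to quasi-isomorphism, because $P_\cS$ and $P_\cT$ are perfect. So if the maps are
	quasi-isomorphisms for all representable $M$, they are so for all $M$.
\end{proof}

\section{Calabi-Yau cospans}
\label{sec:cospans}

Consider cospans of dg categories $\cA \amalg \cB \to \cX$ and $\cB \amalg \cC \to \cY$. (Cospans
given in $\Lmo$ are represented by dg functors after choosing cofibrant sources and fibrant
targets.) Using (M1), we first make $\cA$, $\cB$, $\cC$ cellular, and then make both functors
cellular extensions. Then $\cB \to \cX$ and $\cB \to \cY$ are cellular extensions as well, so by
(M2) the strict pushout $\cZ = \cX \amalg_\cB \cY$ is the pushout in $\Lmo$. It is obtained by
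attaching to $\cX$ the cells of $\cY$ which are not in $\cB$. Hence $\cZ$ is cellular, with
\begin{equation}\label{eq:cells}
	\cells(\cZ) = \cells(\cX) \cup \cells(\cY), \qquad \cells(\cB) = \cells(\cX) \cap \cells(\cY).
\end{equation}
We keep these models from now on, and omit the inclusions from the notation.

\subsection{Mayer-Vietoris sequences}

\begin{prop}\label{prop:mv}
	For every $\cZ$-bimodule $M$, the sequences
	\begin{gather*}
		0 \lra C^\bullet(\cZ) \lra C^\bullet(\cX) \oplus C^\bullet(\cY) \lra C^\bullet(\cB) \lra 0,\\
		0 \lra C_\bullet(\cB) \lra C_\bullet(\cX) \oplus C_\bullet(\cY) \lra C_\bullet(\cZ) \lra 0,
	\end{gather*}
	with the usual signs, are exact. If $\cB$, $\cX$ and $\cY$ are smooth, then so is $\cZ$.
\end{prop}
\begin{proof}
	Let $\cT$ be one of the four categories. By Lemma \ref{lem:cells} and \eqref{eq:yoneda}, the
	graded vector space $C^\bullet(\cT)$ is a product, and $C_\bullet(\cT)$ a direct sum, indexed by
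	the cells of $\cT$. Each term is a shifted value of $M$ which depends only on the cell.
	Restriction and pushforward are the corresponding projections and inclusions, so exactness follows
	from \eqref{eq:cells}.

	In the smooth case, the last two terms of the first sequence commute with direct sums in $M$ up to
	quasi-isomorphism. Hence so does $C^\bullet(\cZ)$, which means that $P_\cZ$ is perfect.
\end{proof}

\begin{rem}
	For representable $M$, the second sequence is the pushout square of induced diagonal bimodules of
	\cite[Theorem 6.1]{BD}.
\end{rem}

\subsection{Composition of cospans}

Let $E$ be one of the functors in \eqref{eq:zigzag}, or the functor $C_\bullet$ with coefficients in
a $\cZ$-bimodule. Each of these takes finite coproducts to direct sums. We form the complex
\[
	G(E) = E(\cX,\cA \amalg \cB) \times_{E(\cB)[1]} E(\cY,\cB \amalg \cC)
\]
of pairs whose boundaries on $\cB$ are opposite, that is, of pairs
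\begin{equation}\label{eq:sigma}
	\sigma = (\sigma_1,\sigma_2), \qquad \sigma_1 = (s_\cX;\, s_\cA, s_\cB), \qquad
	\sigma_2 = (s_\cY;\, -s_\cB, s_\cC).
\end{equation}
Both maps to $E(\cB)[1]$ are surjective, so $G(E)$ is the homotopy fiber product. In particular, two
cycles together with a homotopy making them compatible on $\cB$ are represented by a cycle of
$G(E)$. (With the convention that compatible boundaries are equal, negate the second cycle.) The
gluing map of \cite[\S 6.2]{BD} concatenates the two null-homotopies. In our models it is the chain
map
\[
	\chi\colon G(E) \lra E(\cZ,\cA \amalg \cC), \qquad \sigma \longmapsto (s_\cX + s_\cY;\, s_\cA, s_\cC).
\]

\begin{thm}\label{thm:main}
	Let $\cA$, $\cB$, $\cC$, $\cX$, $\cY$ be smooth, and let $\sigma \in G(\CC^{S^1})$ be a cycle of
	degree $-n$ such that $\sigma_1$ and $\sigma_2$ are left Calabi-Yau structures on $\cA \amalg \cB
	\to \cX$ and $\cB \amalg \cC \to \cY$. Then $\cZ$ is smooth, and $\chi(\sigma)$ is a left
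	Calabi-Yau structure on $\cA \amalg \cC \to \cZ$.
\end{thm}
\begin{proof}
	Smoothness was shown in Proposition \ref{prop:mv}, and $\chi(\sigma)$ is a relative negative
	cyclic cycle by construction. It remains to prove nondegeneracy. The complex $G(E)$ preserves
	quasi-isomorphisms in $E$, and both its projections and $\chi$ are natural in $E$. So we may pass
	along \eqref{eq:zigzag} and assume that $\sigma$ is a cycle \eqref{eq:sigma} in $G(H)$, with
	$\sigma_1$ and $\sigma_2$ nondegenerate.

	Fix a $\cZ$-bimodule $M$. By Proposition \ref{prop:duality}, applied to its restrictions to $\cX$
	and $\cY$, the cap products with $\sigma_1$, $\sigma_2$, $(s_\cA,s_\cB)$ and $(-s_\cB,s_\cC)$ are
	quasi-isomorphisms. The last two are direct sums, so the cap products with $s_\cA$, $s_\cB$ and
	$s_\cC$ are quasi-isomorphisms, and hence so is the cap product with the boundary $(s_\cA,s_\cC)$
	of $\chi(\sigma)$. By the same proposition, it now suffices to show that $\cap\,\chi(\sigma)$ is
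	a quasi-isomorphism.

	For $\varphi \in C^\bullet(\cZ)$, the second identity in \eqref{eq:cap} gives
	\[
		\varphi \cap \chi(\sigma)
		= \big(\varphi|_\cX \cap s_\cX + \varphi|_\cY \cap s_\cY;\;
		\varphi|_\cA \cap s_\cA,\, \varphi|_\cC \cap s_\cC\big)
		= \chi\big(\varphi|_\cX \cap \sigma_1,\, \varphi|_\cY \cap \sigma_2\big).
	\]
	In other words, $\cap\,\chi(\sigma)$ is equal to the composite
	\[
		C^\bullet(\cZ) \lra C^\bullet(\cX) \times_{C^\bullet(\cB)} C^\bullet(\cY)
		\xrightarrow{\;(\cap\,\sigma_1,\ \cap\,\sigma_2)\;} G(C_\bullet)[-n]
		\overset{\chi}{\lra} C_\bullet(\cZ,\cA \amalg \cC)[-n].
	\]
	The first map is an isomorphism by Proposition \ref{prop:mv}. The second is induced on fiber
	products by the strictly commutative diagram
	\[
		\xymatrix{
		C^\bullet(\cX) \ar[r] \ar[d]^{\cap\,\sigma_1} & C^\bullet(\cB) \ar[d]^{\cap\,(-s_\cB)} &
		C^\bullet(\cY) \ar[l] \ar[d]^{\cap\,\sigma_2}\\
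		C_\bullet(\cX,\cA \amalg \cB)[-n] \ar[r] & C_\bullet(\cB)[1-n] &
		C_\bullet(\cY,\cB \amalg \cC)[-n]. \ar[l]}
	\]
	Here the horizontal maps are surjective and the vertical maps are quasi-isomorphisms, so the
	second map is a quasi-isomorphism by the five lemma. Finally, by Proposition \ref{prop:mv}, the
	third map is surjective, and its kernel consists of the pairs
	\[
		\big((u;\,0,v),\ (-u;\,-v,0)\big), \qquad u,v \in C_\bullet(\cB).
	\]
	This kernel is a shift of the cone of the identity of $C_\bullet(\cB)$, which is acyclic.
\end{proof}

\end{document}
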